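\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lgr}{\mathfrak{l}}
\newcommand{\btheta}{\bar{\theta}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\Xm}{\mathfrak{X}_{\mathrm{mult}}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\act}{\triangleright}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\heta}{\widehat{\eta}}
\newcommand{\leta}{\overleftarrow{\widehat{\eta}}}
\newcommand{\reta}{\overrightarrow{\widehat{\eta}}}

\begin{document}

\title{A short proof of the lifting theorems for Poisson 2-groups}
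\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the universal lifting theorem of Chen, Sti\'enon and Xu for polyvector fields of every degree on a Lie 2-group. We deduce their correspondence between connected, simply connected (quasi-)Poisson 2-groups and (quasi-)Lie 2-bialgebras. The graph of the groupoid multiplication is a connected Lie group, so its coisotropy is a linear condition on a Lie algebra cocycle. We solve this condition using the two commuting ideals given by the kernels of source and target. No integration result other than Lie's theorems for Lie groups is needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By a theorem of Drinfeld \cite{Dr}, a connected, simply connected Poisson group is determined by its Lie bialgebra, and every Lie bialgebra arises in this way. The underlying mechanism is that a multiplicative polyvector field on a Lie group is a group $1$-cocycle, and $1$-cocycles can be differentiated and integrated \cite{LW,Lu}.

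A Lie 2-group $\Gamma\toto G$ carries a group law and a groupoid law, and its infinitesimal counterpart is a crossed module of Lie algebras. A polyvector field on $\Gamma$ is called multiplicative when it is multiplicative for both laws, and a Poisson 2-group is a Lie 2-group with a multiplicative Poisson structure. Chen, Sti\'enon and Xu \cite{CSX} extended Drinfeld's theorem to this setting.

\begin{main}\label{A}
Differentiation is a bijection from isomorphism classes of connected, simply connected Poisson 2-groups to isomorphism classes of Lie 2-bialgebras.
\end{main}

They also allowed the Jacobi identity to fail by a coboundary.

\begin{main}\label{B}
Differentiation is a bijection from isomorphism classes of connected, simply connected quasi-Poisson 2-groups to isomorphism classes of quasi-Lie 2-bialgebras.
\end{main}

Both statements rest on their universal lifting theorem. In it, $\Xm^k(\Gamma)$ is the space of multiplicative $k$-vector fields, and $\cala_k$ is a space of pairs of linear maps attached to the crossed module (Definition~\ref{def:A}).

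\begin{main}\label{C}
If $\Gamma\toto G$ is a Lie 2-group with $\Gamma$ and $G$ connected and simply connected, then $\bigoplus_{k\ge0}\Xm^k(\Gamma)$ and $\bigoplus_{k\ge0}\cala_k$ are canonically isomorphic graded Lie algebras.
\end{main}

The proof in \cite{CSX} builds on the theory of multiplicative polyvector fields on general Lie groupoids \cite{ILX}. It expands such a field in a series along the units and extracts the infinitesimal data from a differential on the Lie algebroid. For the converse, it checks a cocycle identity term by term and then verifies three global conditions on the integrated field. Bursztyn, Cabrera and del Hoyo \cite[Proposition~6.4]{BCH} later obtained Theorem~\ref{A} from their Lie theory of Poisson double groupoids and Poisson LA-groupoids.

We prove all three theorems using only Lie groups and linear algebra, treating differentiation and integration at the same time. There are three steps.
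\begin{enumerate}
\item The graph of the groupoid law is a connected subgroup of $\Gamma^3$. For a field that is multiplicative for the group law, the obstruction to coisotropy of this graph is a cocycle. It therefore vanishes as soon as its derivative does, and this gives three linear conditions (Proposition~\ref{prop:criterion}).
\item The solutions of these conditions that are Lie algebra cocycles form the space $\cala_k$. The reason is that the kernels of source and target commute (Proposition~\ref{prop:data}).
\item Every term in the equations of a quasi-Poisson 2-group is separately multiplicative for the group law. These equations can thus be read off at the identity (Section~\ref{sec:cocycle}).
\end{enumerate}

The theorems, the definitions and the description of quasi-Lie 2-bialgebras in Lemma~\ref{lem:triples} are due to Chen, Sti\'enon and Xu \cite{CSX,CSXw}, but no result of those papers is used in the proofs. The description of a 2-group by two commuting kernels goes back to Brown--Spencer \cite{BS} and Loday \cite{Lo}. That coisotropy of a connected subgroup can be tested infinitesimally is classical for Poisson groups; see \cite[Section~2.2]{BCH}, which also treats Poisson groupoids. We apply this principle to the graph, in all degrees. The proof of Lemma~\ref{lem:triples} uses derived brackets \cite{KS} on a Weil algebra, in the spirit of \cite{MP,BCH}.

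\section{Quasi-Lie 2-bialgebras}

This section fixes definitions and notation. Vector spaces are real and finite dimensional. Throughout, $x,y\in\g$, $u,v\in\theta$ and $\xi,\zeta\in\g^*$.

\subsection{The big bracket}

Given vector spaces $\g$ and $\theta$, let $\mathcal S$ be the free graded commutative algebra on $\g,\theta,\g^*,\theta^*$, placed in degrees $-2,-1,-1,-2$ respectively. The big bracket $\{\cdot,\cdot\}$ on $\mathcal S$ is a graded Lie bracket for the shifted degree $|e|+3$, and $\{e,\cdot\}$ is a derivation of degree $|e|+3$. It vanishes on pairs of elements of $\g\oplus\theta$ and on pairs of elements of $\g^*\oplus\theta^*$. For homogeneous $a\in\g\oplus\theta$ and $\mu\in\g^*\oplus\theta^*$, it is given by $\{a,\mu\}=(-1)^{|a|}\mu(a)$. We denote products of subspaces of $\mathcal S$ by juxtaposition.

\begin{definition}[\cite{CSXw,CSX}]
A quasi-Lie 2-bialgebra is a pair $(\theta,\g)$ together with elements
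\[
o\in\g^*\g^*\g\oplus\g^*\theta^*\theta,\qquad
c\in\theta^*\g\oplus\theta^*\theta\theta\oplus\g^*\g\theta\oplus\g^*\theta\theta\theta
\]
such that $\{o+c,o+c\}=0$. It is a Lie 2-bialgebra if the last component of $c$ is zero.
\end{definition}

\subsection{Crossed modules}

A crossed module of Lie algebras consists of Lie algebras $\theta$ and $\g$, an action $\act$ of $\g$ on $\theta$ by derivations, and a linear map $\phi:\theta\to\g$ with $\phi(u)\act v=[u,v]$ and $\phi(x\act u)=[x,\phi u]$. Put $\h=\g\ltimes\theta$. For $a\in\h$, we write $[a,\cdot]$ for the adjoint action on $\wedge\h$. We identify $\g^*$ with $\theta^\perp\subset\h^*$ and $\theta^*$ with $\g^\perp\subset\h^*$.

For $m\in\wedge^k\h$, let $m_j$ be its component in $(\wedge^j\g)\wedge(\wedge^{k-j}\theta)$. We call $j$ the \emph{weight}. An element $w$ of weight one is determined by the contractions $\iota_\xi w\in\wedge\theta$. Let $D$ be the degree-$0$ derivation of $\wedge\h$ with $Du=\phi u$ and $Dx=0$. Then
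\begin{equation}\label{eq:D}
\iota_\xi DP=\iota_{\phi^*\xi}P\qquad(P\in\wedge\theta).
\end{equation}
Finally, set $W_0=0$ and, for $k\geq1$,
\[
W_k=\{w\in\g\wedge(\wedge^{k-1}\theta)\ :\ \iota_\xi\iota_{\phi^*\zeta}w=-\iota_\zeta\iota_{\phi^*\xi}w\ \text{ for all }\xi,\zeta\}.
\]

\section{Universal lifting theorem}

\subsection{Lie 2-groups}

A Lie 2-group is a Lie groupoid $\Gamma\toto G$ in which $\Gamma$ and $G$ are Lie groups and all structure maps are homomorphisms. We regard $G$ as a subgroup of $\Gamma$, so that the source $s$ and target $t$ are retractions onto $G$. We write $pq$ for the group law and $p\star q$ for the groupoid law, which is defined when $t(p)=s(q)$. Call this common value $g$. Since $\star$ is a homomorphism, the factorizations $(p,q)=(p,g)(1,g^{-1}q)=(1,qg^{-1})(p,g)$ give
\begin{equation}\label{eq:star}
p\star q=pg^{-1}q=qg^{-1}p .
\end{equation}
Taking $g=1$ shows that $\ker s$ and $\ker t$ commute. As a manifold, $\Gamma\cong G\times\ker s\cong G\times\ker t$. So if $\Gamma$ is connected, or simply connected, then so are $G$, $\ker s$ and $\ker t$.

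Let $\h,\g,\theta,\btheta$ be the Lie algebras of $\Gamma,G,\ker s,\ker t$. We keep the letters $s,t$ for the derivatives of source and target. The map $\phi=t|_\theta$ and the adjoint action make $\theta\to\g$ a crossed module with $\h=\g\ltimes\theta$. The ideals $\theta$ and $\btheta=\{u-\phi u\}$ satisfy
\begin{equation}\label{eq:ideals}
\h=\g\oplus\theta=\g\oplus\btheta,\qquad[\theta,\btheta]=0 ,
\end{equation}
and $\btheta^\perp$ consists of the covectors $t^*\xi=\xi+\phi^*\xi$.

Conversely, every crossed module comes from a connected, simply connected Lie 2-group. Indeed, Lie's theorems integrate $\g$, $\theta$, $\phi$ and $\act$ to a crossed module $\Theta\to G$ of connected, simply connected groups, and one takes $\Gamma=G\ltimes\Theta$ with the law \eqref{eq:star}. Isomorphisms of crossed modules integrate uniquely.

\subsection{Multiplicative polyvector fields}

A submanifold is \emph{coisotropic} for a $k$-vector field if the field vanishes on all $k$-tuples of conormal covectors. For $k=0$, this means that the function vanishes on the submanifold. A $k$-vector field $V$ is multiplicative for a group or groupoid law if the graph of that law is coisotropic for $V\oplus V\oplus(-1)^{k+1}V$. On a Lie 2-group, we say that $V$ is \emph{group-multiplicative} or \emph{groupoid-multiplicative} accordingly, and \emph{multiplicative} if it is both.

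Each of these properties is preserved by the Schouten bracket. Indeed, the fields for which a given submanifold is coisotropic form, locally, the ideal generated by the functions vanishing on it and the vector fields tangent to it. These generators are closed under the bracket, hence so is the ideal.

A \emph{cocycle} of a Lie group $H$ with values in a module is a smooth map $f$ with $f(pq)=f(q)+q^{-1}f(p)$. Its \emph{infinitesimal} is minus its derivative at $1$. For a polyvector field $V$ on $H$, put $\widehat V(p)=L_{p^{-1}*}V(p)$. The next lemma is standard \cite{LW,Lu}.

\begin{lemma}\label{lem:group}
Let $H$ be a connected Lie group with Lie algebra $\h$.
\begin{enumerate}
\item The infinitesimal of a cocycle is a Lie algebra $1$-cocycle, and it determines the cocycle. If $H$ is simply connected, every Lie algebra $1$-cocycle is obtained in this way.
\item A $k$-vector field $V$ is group-multiplicative if and only if $\widehat V$ is a cocycle. In that case, let $\partial_V:\h\to\wedge^k\h$ be its infinitesimal, extended to a derivation of $\wedge\h$ of degree $k-1$. For group-multiplicative $V$ and $V'$, the derivation $\partial_{[V,V']}$ is the graded commutator $[\partial_V,\partial_{V'}]$.
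\end{enumerate}
\end{lemma}

\begin{proof}
Cocycles are the homomorphic sections of the semidirect product of $H$ with the module, so (1) is Lie's second theorem.

In the left trivialization, the conormal space of the graph at $(p,q,pq)$ consists of the triples $(\lambda\circ\Ad_{q^{-1}},\lambda,-\lambda)$. Coisotropy is therefore the cocycle identity for $\widehat V$. Differentiating this identity in $q$ gives $[V,a^L]=(\partial_Va)^L$ for $a\in\h$, where $L$ denotes left-invariant extension. By the Leibniz rule, the same formula holds for all $a\in\wedge\h$. The Jacobi identity now gives the last claim.
\end{proof}

\subsection{A linear criterion for multiplicativity}

Define
\[
M_k=\{m\in\wedge^k\h\ :\ m_0=0,\ \ \iota_\sigma\iota_\tau m=0\ \text{ for all }\sigma\in\theta^\perp,\ \tau\in\btheta^\perp\}.
\]
The condition $m_0=0$ says that $m$ vanishes on $k$-tuples from $\g^\perp$. The second condition says that $\iota_\tau m\in\wedge\theta$ for all $\tau$, or equivalently that $\iota_\sigma m\in\wedge\btheta$ for all $\sigma$.

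\begin{definition}
A linear map $\partial:\h\to\wedge^k\h$ is admissible if
\[
\partial(\theta)\subset\wedge^k\theta,\qquad
\partial(\btheta)\subset\wedge^k\btheta,\qquad
\partial(\g)\subset M_k .
\]
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $\Gamma$ be connected. A group-multiplicative $k$-vector field $V$ on $\Gamma$ is groupoid-multiplicative if and only if $\partial=\partial_V$ is admissible.
\end{proposition}

\begin{proof}
The graph $\Lambda$ of $\star$ is a Lie subgroup of $\Gamma^3$. By \eqref{eq:star},
\[
\Lambda=\{(g\beta,\ g\alpha,\ g\beta\alpha)\ :\ g\in G,\ \alpha\in\ker s,\ \beta\in\ker t\}.
\]
Hence $\Lambda$ is connected, and its Lie algebra $\lgr$ is spanned by the vectors
\begin{equation}\label{eq:span}
(0,u,u),\qquad(\bar u,0,\bar u),\qquad(x,x,x)\qquad(u\in\theta,\ \bar u\in\btheta,\ x\in\g).
\end{equation}
A covector $(\mu,\nu,-\lambda)$ annihilates these vectors exactly when $\sigma=\lambda-\nu$ lies in $\theta^\perp$, $\tau=\lambda-\mu$ lies in $\btheta^\perp$, and $\kappa=\mu+\nu-\lambda$ lies in $\g^\perp$. Thus
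\[
\lgr^\perp=\{(\kappa+\sigma,\ \kappa+\tau,\ -\kappa-\sigma-\tau)\ :\ \kappa\in\g^\perp,\ \sigma\in\theta^\perp,\ \tau\in\btheta^\perp\}.
\]

The left trivialization of $V\oplus V\oplus(-1)^{k+1}V$ is a cocycle $\Gamma^3\to\wedge^k(\h^3)$. Restricting and projecting, we get a cocycle $\Lambda\to\wedge^k(\h^3/\lgr)$, which vanishes exactly when $\Lambda$ is coisotropic. By Lemma~\ref{lem:group}(1), it vanishes exactly when its infinitesimal does.

Evaluate this infinitesimal on the vectors \eqref{eq:span} and on $k$ elements of $\lgr^\perp$. Abbreviate $m(\kappa_1+\sigma_1,\dots,\kappa_k+\sigma_k)$ to $m(\kappa+\sigma)$, and similarly for the other sums. The resulting conditions are
\begin{align*}
(\partial u)(\kappa+\tau)&=(\partial u)(\kappa+\sigma+\tau),\\
(\partial\bar u)(\kappa+\sigma)&=(\partial\bar u)(\kappa+\sigma+\tau),\\
(\partial x)(\kappa+\sigma)+(\partial x)(\kappa+\tau)&=(\partial x)(\kappa+\sigma+\tau).
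\end{align*}
By \eqref{eq:ideals}, each $\kappa_i+\tau_i$ ranges over all of $\h^*$. So the first equation says that $\partial u$ depends on its arguments only modulo $\theta^\perp$, that is, $\partial u\in\wedge^k\theta$. In the same way, the second says that $\partial\bar u\in\wedge^k\btheta$.

In the third equation, setting all $\sigma_i$ and $\tau_i$ to zero gives $(\partial x)_0=0$. For $k\geq2$, setting $\kappa_1=\tau_1=0$ and $\kappa_2=\sigma_2=0$ gives $\iota_{\tau_2}\iota_{\sigma_1}\partial x=0$. Hence $\partial x\in M_k$. Conversely, if $\partial x\in M_k$, expand both sides by multilinearity. Only the terms containing some $\sigma_i$ but no $\tau_j$, or some $\tau_j$ but no $\sigma_i$, survive, and each occurs once on each side.
\end{proof}

\subsection{The infinitesimal data}

\begin{definition}[\cite{CSX}]\label{def:A}
For $k\ge0$, let $\cala_k$ be the space of pairs of linear maps $\omega:\theta\to\wedge^k\theta$ and $\delta:\g\to W_k$ such that
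\begin{description}
\item[ID1] $D\circ\omega=\delta\circ\phi$;
\item[ID2] $\delta$ is a Lie algebra $1$-cocycle;
\item[ID3] $[x,\omega u]-\omega[x,u]=[u,\delta x]_0$.
\end{description}
Extend $\omega$ and $\delta$ to derivations of $\wedge\h$ of degree $k-1$ with $\omega(\g)=0$ and $\delta(\theta)=0$, and identify the pair with the derivation $\omega+\delta$. The bracket on $\bigoplus_k\cala_k$ is the graded commutator of these derivations.
\end{definition}

For $k=0$, this means that $\delta=0$ and $\omega(x\act u)=0$. That the bracket stays within $\bigoplus_k\cala_k$ will follow from the proof of Theorem~\ref{thm:lift}.

\begin{lemma}\label{lem:M}
The map $m\mapsto m_1$ is an isomorphism of $\g$-modules $M_k\to W_k$, and
\begin{equation}\label{eq:contract}
\iota_{t^*\xi}\,m=\iota_\xi m_1\qquad(m\in M_k).
\end{equation}
\end{lemma}

\begin{proof}
The action of $\g$ preserves $\theta$, $\btheta$ and the weight. So it preserves $M_k$ and commutes with $m\mapsto m_1$.

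If $m_0=0$, the weight-zero part of $\iota_{t^*\xi}m$ is $\iota_\xi m_1$. This proves \eqref{eq:contract}. It also shows that, for $w$ of weight one, the elements $m\in M_k$ with $m_1=w$ are exactly the solutions of
\[
m_0=0,\qquad\iota_{t^*\xi}m=\iota_\xi w\quad\text{for all }\xi.
\]
Let $(x_i)$ and $(\xi^i)$ be dual bases of $\g$ and $\g^*$. View $\wedge\h=\wedge\g\otimes\wedge\btheta$ as the algebra of polynomials in odd variables $x_i$ with coefficients in $\wedge\btheta$. Then $\iota_{t^*\xi^i}=\partial/\partial x_i$, and $m_0=0$ means that $m$ has no constant term. We must therefore solve $\partial m/\partial x_i=F_i$, where $F_i=\iota_{\xi^i}w$.

There is at most one solution without constant term. There is one if and only if $\partial F_i/\partial x_j$ is skew in $(i,j)$. This condition is clearly necessary. If it holds, a solution is $m=\sum_{i,n}\frac1{n+1}\,x_i\wedge F_i^{(n)}$, where $F_i^{(n)}$ is the part of $F_i$ of degree $n$ in the variables. Finally, $\iota_{t^*\zeta}\iota_\xi w=-\iota_\xi\iota_{\phi^*\zeta}w$, so the condition says precisely that $w\in W_k$.
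\end{proof}

The \emph{data} of an admissible map $\partial$ are the maps $\omega=\partial|_\theta$ and $\delta:x\mapsto(\partial x)_1$.

\begin{proposition}\label{prop:data}
Passing to the data is a linear bijection from the admissible $1$-cocycles $\h\to\wedge^k\h$ onto $\cala_k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:M}, linear maps $\partial$ with $\partial(\theta)\subset\wedge^k\theta$ and $\partial(\g)\subset M_k$ correspond bijectively to pairs $\omega:\theta\to\wedge^k\theta$, $\delta:\g\to W_k$. By \eqref{eq:D} and \eqref{eq:contract},
\[
\iota_{t^*\xi}\,\partial(u-\phi u)=\iota_\xi(D\omega u-\delta\phi u).
\]
So the remaining condition $\partial(\btheta)\subset\wedge^k\btheta$ is equivalent to \textbf{ID1}.

Now let $\partial$ be admissible, and consider the skew-symmetric map
\[
R(a,b)=\partial[a,b]-[a,\partial b]+[b,\partial a]\qquad(a,b\in\h),
\]
which vanishes exactly when $\partial$ is a cocycle. By the equivariance in Lemma~\ref{lem:M}, $R(\g,\g)=0$ is equivalent to \textbf{ID2}.

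Next, let $m=\partial x$ and $\sigma\in\theta^\perp$. As $\theta$ is an ideal, $\iota_\sigma[u,m]=[u,\iota_\sigma m]$. This is zero, because $\iota_\sigma m\in\wedge\btheta$ and $[\theta,\btheta]=0$. Hence $[u,m]$ has weight zero. Since $[u,\cdot]$ lowers weight by at most one and $m_0=0$, we get $[u,m]=[u,\delta x]_0$. Thus $R(\g,\theta)=0$ is equivalent to \textbf{ID3}.

Finally, $R(\theta,\btheta)=0$ always holds, since each of its three terms vanishes by admissibility and $[\theta,\btheta]=0$. If $R(\g,\h)=0$, it follows that
\[
R(\h,\h)=R(\g+\theta,\ \g+\btheta)=R(\theta,\btheta)=0.\qedhere
\]
\end{proof}

\subsection{The universal lifting theorem}

We can now prove Theorem~\ref{C}.

\begin{theorem}\label{thm:lift}
Let $\Gamma$ be connected and simply connected. The map sending $V$ to the data of $\partial_V$ is an isomorphism of graded Lie algebras
\[
\bigoplus_{k\ge0}\Xm^k(\Gamma)\longrightarrow\bigoplus_{k\ge0}\cala_k .
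\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:group}, $V\mapsto\partial_V$ is a bijection from group-multiplicative $k$-vector fields to $1$-cocycles $\h\to\wedge^k\h$. By Proposition~\ref{prop:criterion}, the multiplicative fields correspond to the admissible cocycles. By Proposition~\ref{prop:data}, these correspond to the elements of $\cala_k$.

An admissible derivation never lowers weight, and its weight-preserving part is $\omega+\delta$. So the weight-preserving part of $\partial_{[V,V']}=[\partial_V,\partial_{V'}]$ is $[\omega+\delta,\omega'+\delta']$. Hence the bijection respects brackets.
\end{proof}

\begin{remark}
This is the isomorphism of \cite{CSX}: $\omega$ is the infinitesimal of $V|_{\ker s}$, and $\delta$ is that of the weight-one part of $\widehat V|_G$. The conditions defining $M_k$ are those that a multiplicative field satisfies along the units of any Lie groupoid. They are solved in \cite{CSX} by the series $(1-e^{-D})/D$; see also \cite{CLL}. Identity \eqref{eq:contract}, which also has a counterpart in \cite{CSX}, is all that we need of that series.
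\end{remark}

\section{Quasi-Poisson 2-groups}

\subsection{Statement of the main theorem}

The Lie algebroid of $\Gamma\toto G$ is $A=(\ker s_*)|_G$. We identify it with $G\times\theta$ by left translation in the group, so that a map $\heta:G\to\wedge^3\theta$ is a section of $\wedge^3A$. It has a left-invariant extension $\leta$ and a right-invariant extension $\reta$ with respect to the groupoid law. As usual, the latter is formed after identifying $A$ with $(\ker t_*)|_G$ by $a\mapsto a-t_*a$.

\begin{definition}[\cite{CSX}]
A quasi-Poisson structure on $\Gamma\toto G$ consists of $\Pi\in\Xm^2(\Gamma)$ and a cocycle $\heta:G\to\wedge^3\theta$ such that
\begin{equation}\label{eq:qP}
\tfrac12[\Pi,\Pi]=\leta-\reta,\qquad[\Pi,\leta]=0 .
\end{equation}
A Poisson 2-group is the case $\heta=0$.
\end{definition}

\begin{theorem}\label{thm:qP}
Let $\Gamma$ be connected and simply connected. There is a natural bijection between quasi-Poisson structures on $\Gamma\toto G$ and quasi-Lie 2-bialgebras whose underlying crossed module is that of $\Gamma$. Poisson structures correspond to Lie 2-bialgebras.
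\end{theorem}

The underlying crossed module is described in Lemma~\ref{lem:triples}. We will show that both sides of the bijection are parametrized by the following objects.

\begin{definition}
A compatible triple on a crossed module consists of $(\omega,\delta)\in\cala_2$ and a $1$-cocycle $\eta:\g\to\wedge^3\theta$ such that
\begin{equation}\label{eq:triple}
\omega^2=\eta\phi\ \text{ on }\theta,\qquad
(\omega+\delta)\delta=D\eta\ \text{ on }\g,\qquad
\omega\eta=\eta\delta\ \text{ on }\g .
\end{equation}
Here $\eta$ is extended to a degree-$2$ derivation of $\wedge\h$ with $\eta(\theta)=0$.
\end{definition}

\subsection{Polyvector fields defined by cocycles}\label{sec:cocycle}

Let $E=\wedge^3(1-\phi):\wedge^3\theta\to\wedge^3\btheta$.

\begin{lemma}\label{lem:eta}
Let $\Gamma$ be connected, and let $\heta:G\to\wedge^3\theta$ be a cocycle with infinitesimal $\eta$. Then $\leta$ and $\reta$ are group-multiplicative, with infinitesimals $\eta\circ t$ and $E\circ\eta\circ s$. Their difference is multiplicative, with data $(\eta\phi,D\eta)$.
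\end{lemma}

\begin{proof}
By \eqref{eq:star}, $p\star q=p\,t(p)^{-1}q$ and $q\star p=p\,s(p)^{-1}q$. So both groupoid translations by $p$ are left translations of the group. The left trivializations of $\leta$ and $\reta$ are therefore $\heta\circ t$ and $E\circ\heta\circ s$.

Since $\ker s$ and $\ker t$ commute, $\Gamma$ acts on $\theta$ through $t$ and on $\btheta$ through $s$. Moreover, $E$ is $G$-equivariant. Both trivializations are thus cocycles of $\Gamma$, with the stated infinitesimals.

The map $\eta t-E\eta s$ sends $u$ to $\eta\phi u\in\wedge^3\theta$ and sends $\btheta$ into $\wedge^3\btheta$. It sends $x$ to $\eta x-E\eta x$. This element has weight-zero part $0$ and weight-one part $D\eta x$, and $\iota_\sigma\iota_\tau$ kills each of its two terms. So the map is admissible, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proposition}\label{prop:qP}
Let $\Gamma$ be connected and simply connected. Differentiation is a bijection from quasi-Poisson structures $(\Pi,\heta)$ to compatible triples $(\omega,\delta,\eta)$.
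\end{proposition}

\begin{proof}
By Theorem~\ref{thm:lift} and Lemma~\ref{lem:group}(1), it suffices to show that \eqref{eq:qP} is equivalent to \eqref{eq:triple}.

Both sides of the first equation of \eqref{eq:qP} are multiplicative. Their data are $(\omega^2,(\omega+\delta)\delta)$ by Theorem~\ref{thm:lift} and $(\eta\phi,D\eta)$ by Lemma~\ref{lem:eta}. So this equation is equivalent to the first two identities of \eqref{eq:triple}.

The field $[\Pi,\leta]$ is group-multiplicative, so it vanishes exactly when its infinitesimal $\partial N-N\partial$ vanishes on $\h$. Here $\partial=\partial_\Pi$, and
\[
N=\sum_i\eta(x_i)\wedge\iota_{t^*\xi^i}
\]
is the derivation extending $\eta\circ t$. The commutator is zero on $\btheta$, because $\partial$ preserves $\wedge\btheta$ and $N$ kills it. For $x\in\g$, we have $\partial Nx=\omega\eta x$, while \eqref{eq:contract} gives
\[
N\partial x=\sum_i\eta(x_i)\wedge\iota_{\xi^i}\delta x=\eta\delta x .
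\]
Since $\h=\g\oplus\btheta$, the second equation of \eqref{eq:qP} is equivalent to the third identity of \eqref{eq:triple}.
\end{proof}

\subsection{Proof of the main theorem}

It remains to unpack the big bracket. Let $\calw=S\g\otimes\wedge\theta$ be the subalgebra of $\mathcal S$ generated by $\g$ and $\theta$. For $P\in\wedge\theta$, we identify $x\wedge P\in\wedge\h$ with $xP\in\calw$. The elements $c$ and $o$ define operations on $\calw$,
\[
Q=\{c,\cdot\},\qquad[a,b]_o=(-1)^{|a|}\{\{o,a\},b\}.
\]
The first is an odd derivation and the second is an even, graded skew-symmetric biderivation. Their values on generators have the form
\begin{equation}\label{eq:dictionary}
\begin{gathered}
Qu=\phi u+\omega u,\qquad Qx=-\delta x-\eta x,\\
[x,y]_o=[x,y],\qquad[x,u]_o=x\act u,\qquad[u,v]_o=0 .
\end{gathered}
\end{equation}
Choosing $c$ amounts to choosing arbitrary linear maps $\phi:\theta\to\g$, $\omega:\theta\to\wedge^2\theta$, $\delta:\g\to\g\wedge\theta$ and $\eta:\g\to\wedge^3\theta$. Choosing $o$ amounts to choosing a skew-symmetric bracket on $\g$ and a bilinear map $\act:\g\times\theta\to\theta$.

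\begin{lemma}\label{lem:triples}
The equation $\{o+c,o+c\}=0$ holds if and only if $\phi$, $[\cdot,\cdot]$ and $\act$ define a crossed module, with $[u,v]=\phi(u)\act v$, and $(\omega,\delta,\eta)$ is a compatible triple on it.
\end{lemma}

\begin{proof}
The elements $\{o,o\}$, $\{c,o\}$ and $\{c,c\}$ have polynomial degrees $3$, $2$ and $1$ in $\g^*\oplus\theta^*$, so they must vanish separately. An element of polynomial degree $n$ is zero exactly when its $n$-fold brackets with elements of $\g\oplus\theta$ are zero. For $a,b,e\in\calw$, the Jacobi identity in $\mathcal S$ gives
\begin{align*}
\tfrac12(-1)^{|b|}\{\{\{\{o,o\},a\},b\},e\}
&=[[a,b]_o,e]_o-[a,[b,e]_o]_o+(-1)^{|a||b|}[b,[a,e]_o]_o,\\
(-1)^{|a|}\{\{\{c,o\},a\},b\}
&=Q[a,b]_o-[Qa,b]_o-(-1)^{|a|}[a,Qb]_o,\\
\tfrac12\{\{c,c\},a\}&=Q^2a .
\end{align*}
We evaluate the three right-hand sides on generators.

The first vanishes exactly when $\g$ is a Lie algebra and $\theta$ is a $\g$-module.

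The second vanishes on pairs $(x,y)$ exactly when $\delta$ and $\eta$ are cocycles. On $(u,v)$ and $(u,x)$, its vanishing reads
\begin{gather*}
\phi(u)\act v+\phi(v)\act u=0,\\
\big([x,\phi u]-\phi(x\act u)\big)+\big(x\act\omega u-\omega(x\act u)-[u,\delta x]_o\big)=0 .
\end{gather*}
The two groups of terms in the last line lie in $\g$ and $\wedge^2\theta$, so they vanish separately. The conditions on $\phi$ say that $\phi$ is equivariant and that $[u,v]=\phi(u)\act v$ is skew-symmetric. Then $\g$ acts by derivations of this bracket, and the action of $\phi(\theta)$ gives its Jacobi identity. So these conditions are the crossed module axioms. The other condition is \textbf{ID3}, because
\[
[u,yv]_o=-(y\act u)\wedge v=[u,y\wedge v]_0 .
\]

For the third, note that $Q=D+\omega$ on $\wedge\theta$ and that
\[
Q(yv)=y\,\phi(v)-(\omega+\delta+\eta)(y\wedge v).
\]
Writing $\delta x=\sum_jy_j\wedge v_j$, we obtain
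\begin{align*}
Q^2u&=(D\omega u-\delta\phi u)+(\omega^2u-\eta\phi u),\\
Q^2x&=-\sum\nolimits_jy_j\,\phi(v_j)+\big((\omega+\delta)\delta x-D\eta x\big)+(\eta\delta x-\omega\eta x).
\end{align*}
In each line, the groups of terms have different degrees in $\g$, so they vanish separately. Since
\[
\iota_\xi\iota_{\phi^*\zeta}\delta x=-\sum\nolimits_j\xi(y_j)\,\zeta(\phi v_j),
\]
the element $\sum_jy_j\,\phi(v_j)\in S^2\g$ is zero exactly when $\delta x\in W_2$. The other four groups give \textbf{ID1} and \eqref{eq:triple}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:qP}, \ref{A} and~\ref{B}]
Proposition~\ref{prop:qP} and Lemma~\ref{lem:triples} give the bijection of Theorem~\ref{thm:qP}. We have $\heta=0$ if and only if $\eta=0$, that is, if and only if the last component of $c$ is zero. So Poisson structures correspond to Lie 2-bialgebras.

All the constructions commute with isomorphisms. Every crossed module integrates to a connected, simply connected Lie 2-group, and isomorphisms of crossed modules integrate uniquely. Theorems~\ref{A} and~\ref{B} follow.
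\end{proof}

\end{document}
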